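\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\hu}{\hat u}
\newcommand{\hV}{\hat V}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm d\tau}}
\newcommand{\su}{\mathsf u}
\newcommand{\sr}{\mathsf r}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fe}{\mathfrak e}
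\newcommand{\fd}{\mathfrak d}

\begin{document}

\title[Bipolar Euler-Poisson equations with vacuum]{Bipolar Euler-Poisson equations with far field vacuum: uniform-in-time mass-ratio limit for $d\geq3$ and blow-up for $d=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study expanding solutions of the bipolar Euler-Poisson equations in $\R^d$, $d\geq2$, with far field vacuum and electron-to-ion mass ratio $\eps^2$. We determine the dimensions and adiabatic exponents for which small densities give global regular solutions uniformly in $\eps$. For $d\geq3$ this holds for all $\gamma_i,\gamma_e>1$, and nearly neutral data with small sound speeds may even have large densities. The solutions converge to those of the unipolar equations at the optimal rate $\eps^2$, uniformly for $0\leq t<\infty$. For $d=2$ the statement fails for all $\gamma_i,\gamma_e>1$. Solutions exist almost globally, but there are arbitrarily small, smooth, compactly supported densities for which they blow up in finite time, for every small $\eps$ and in the unipolar limit. The blow-up is driven by a strain that accumulates over many spatial scales.
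\end{abstract}

\maketitle

\section{Introduction}

On the time scale of the electrons, a plasma of ions ($\nu=i$) and electrons ($\nu=e$) in $\R^d$, $d\geq2$, is described by the bipolar Euler-Poisson system
\begin{equation}\label{EP}
\begin{cases}
\pa_t\rho_\nu+\dive(\rho_\nu u_\nu)=0,\\[3pt]
\pa_t(\rho_\nu u_\nu)+\dive(\rho_\nu u_\nu\otimes u_\nu)+\eps_\nu^2\D(A_\nu\rho_\nu^{\gamma_\nu})=\eps_\nu^2q_\nu\rho_\nu\D\vp,\\[3pt]
\Delta\vp=\rho_i-\rho_e .
\end{cases}
\end{equation}
The unknowns are the densities $\rho_\nu\geq0$, the velocities $u_\nu$ and the potential $\vp$. The constants satisfy $A_\nu>0$, $\gamma_\nu>1$, $(q_e,q_i)=(-1,1)$ and $(\eps_e,\eps_i)=(1,\eps)$, where $\eps^2=m_e/m_i$ is the mass ratio. We prescribe
\begin{equation}\label{data}
(\rho_\nu,u_\nu)|_{t=0}=(\rho^0_\nu,u^0_\nu),\qquad (\rho_\nu,\D\vp)\to0\quad\text{as }|x|\to\infty .
\end{equation}
We allow $0\leq\eps\leq1$. When $\eps=0$ the ions move freely, and the electrons solve the unipolar Euler-Poisson equations with doping profile $\rho_i(t,x)$.

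Near vacuum, the Euler equations are symmetrized by the variable of Makino-Ukai-Kawashima \cite{MUK},
\[
n_\nu=g_\nu^{-1}\sqrt{A_\nu\gamma_\nu}\,\rho_\nu^{g_\nu},\qquad g_\nu=\tfrac12(\gamma_\nu-1).
\]
Serre \cite{Serre} and Grassin \cite{Grassin} obtained global smooth Euler flows with small density by perturbing an expanding solution of the Burgers equations
\begin{equation}\label{burgers}
\pa_t\hu_\nu+\hu_\nu\cdot\D\hu_\nu=0,\qquad \hu_\nu|_{t=0}=u_\nu^0 .
\end{equation}
Blanc-Danchin-Ducomet-Ne\v{c}asov\'a \cite{BDDN} added a Poisson force for one fluid, with $d\geq3$ and $\gamma<\min\{\frac53,1+\frac4{d-1}\}$; see also Danchin-Ducomet \cite{DD}. Choi-Jung-Lee \cite{CJL} treated the Riesz potentials $(-\Delta)^{-\sigma/2}\rho$ with $0<\sigma<\min\{d,2\}$. For expanding solutions with a physical vacuum boundary in $\R^3$, see Had\v{z}i\'c-Jang \cite{HJ} and, for radial flows with any $\gamma>1$, Chen-Lin \cite{CL}. None of these works covers the Poisson force in the plane.

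Away from vacuum, the limit $\eps\to0$ was studied by Xi-Zhao \cite{XZ} and by Li-Wang-Zhao \cite{LWZ}. The latter obtained time-uniform error estimates near constant states, of order $\eps^2$ for the ion velocity. The closest work to ours is that of Qian-Zhao-Zhu \cite{QZZ}, on far field vacuum. Their Theorem 1.1 gives global regular solutions, uniformly in $\eps$, for expanding $u_\nu^0$ and for $n_\nu^0$ small in $L^q\cap L^\infty\cap\dot H^1\cap\dot H^s$, provided that $d\geq3$, $q>\frac d{d-1}$ and
\begin{equation}\label{old}
\gamma_\nu<1+\min\Big\{\frac23,\frac4{d+1},\frac4q,\frac{2d}{d+q}\Big\},\qquad \frac d2+1<s<\frac2{\gamma_\nu-1}+\frac12 .
\end{equation}
The upper bound on $s$ is waived for integer $2/(\gamma_\nu-1)$. Their Theorem 1.3 bounds the distance to the unipolar solution by $C(T)\eps$ on each interval $[0,T]$, for well-prepared data.

We show that the uniform global existence statement holds for all exponents when $d\geq3$, and for none when $d=2$. For $d\geq3$ we also replace $C(T)\eps$ by $C\eps^2$.

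Throughout, $s>\frac d2+1$ is an integer, $|\cdot|_q$ and $\|\cdot\|_m$ are the norms of $L^q(\R^d)$ and $H^m(\R^d)$, and $w_\nu=u_\nu-\hu_\nu$. For integers $m\geq1$ and $d\geq3$, let
\[
X^m=\{f\in L^{\frac{2d}{d-2}}:\D f\in H^{m-1}\},\qquad \|f\|_{X^m}^2=\sum_{1\leq|\alpha|\leq m}|\pa^\alpha f|_2^2,\qquad Y^m=H^{m-1}.
\]
For $d=2$, let $X^m=\{f\in L^4:\D f\in H^{m-1}\}$ and $Y^m=H^{m-1}\cap L^{4/3}$, and add $|f|_4$ and $|f|_{4/3}$ to the respective norms. Since the fluids expand, we use the dilated norms
\[
\|f(t)\|_{X^m_t}=\|f(t,(1+t)\,\cdot)\|_{X^m},\qquad \|f(t)\|_{Y^m_t}=\|f(t,(1+t)\,\cdot)\|_{Y^m}.
\]
The first controls $(1+t)^{j-d/2}|\D^jf|_2$ for $1\leq j\leq m$, and $|f|_\infty$ if $m>d/2$. Finally, set
\[
b_\nu=\min\{1,dg_\nu\},\qquad
h_\nu(t)=\begin{cases}(1+t)^{-1}\log(e+t)&\text{if }d=3\text{ and }\gamma_\nu\geq\frac53,\\ (1+t)^{-b_\nu}&\text{otherwise.}\end{cases}
\]

\begin{definition}\label{def}
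A regular solution of \eqref{EP}--\eqref{data} on $[0,T]$ is one for which $\rho_\nu\geq0$,
\[
(\rho_\nu,n_\nu,w_\nu)\in L^\infty(0,T;Y^s\times X^s\times X^s),\qquad \D\vp=\D\Delta^{-1}(\rho_i-\rho_e),
\]
and the following equation holds everywhere, including the vacuum region:
\[
\pa_tu_\nu+u_\nu\cdot\D u_\nu+\eps_\nu^2g_\nu n_\nu\D n_\nu=\eps_\nu^2q_\nu\D\vp .
\]
\end{definition}

The requirement in the vacuum region is the one made in \cite[Definition 1.1]{QZZ}. Given $\kappa>0$ and an arbitrarily large $M$, we consider data such that, for $\nu=i,e$,
\begin{itemize}
\item[$(\mathrm A_1)$] $|\D u_\nu^0|_\infty+\|\D^2u_\nu^0\|_{s-1}\leq M$, and $\operatorname{dist}(\operatorname{Sp}\D u_\nu^0(x),(-\infty,0])\geq\kappa$ for all $x$;
\item[$(\mathrm A_2)$] $\rho_\nu^0\geq0$ and $\|\rho_\nu^0\|_{Y^s}+\|n_\nu^0\|_{X^s}\leq M$.
\end{itemize}
The constants in the first two theorems depend only on $(d,s,\gamma_i,\gamma_e,\kappa,M)$. In particular they are independent of $t$, $\eps$ and $A_\nu$.

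\begin{theorem}\label{thm1}
Let $d\geq3$ and $\gamma_i,\gamma_e>1$. There is $\delta>0$ with the following property. Let $\eps\in[0,1]$, let $(\mathrm A_1)$--$(\mathrm A_2)$ hold, and suppose that $|\D n_e^0|_2+\eps|\D n_i^0|_2\leq\delta$ and that either
\[
\text{\rm(a)}\ \ |\rho_i^0|_2+|\rho_e^0|_2\leq\delta,\qquad\text{or}\qquad \text{\rm(b)}\ \ u_i^0=u_e^0\ \text{ and }\ |\rho_i^0-\rho_e^0|_2\leq\delta .
\]
Then \eqref{EP}--\eqref{data} has a unique global regular solution. For $t\geq0$ and $1\leq q\leq\infty$,
\begin{equation}\label{decay}
\begin{gathered}
\|(\eps_\nu n_\nu,w_\nu)\|_{X^s_t}\leq C\eps_\nu h_\nu(t),\qquad (1+t)^d\|\rho_\nu\|_{Y_t^s}+(1+t)^{d-1}\|\D\vp\|_{X^s_t}\leq C,\\
|\rho_\nu(t)|_q\leq C(1+t)^{\frac dq-d}|\rho_\nu^0|_q,\qquad |n_\nu(t)|_q\leq C(1+t)^{\frac dq-dg_\nu}|n_\nu^0|_q .
\end{gathered}
\end{equation}
\end{theorem}

The second theorem concerns the limit $\eps\to0$. It does not require the limiting solution to be small.

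\begin{theorem}\label{thm2}
Let $d\geq3$ and $\gamma_i,\gamma_e>1$. Let $(\bar\rho_\nu,\bar u_\nu,\bar\vp)$ be a global regular solution with $\eps=0$, whose data $(\bar\rho^0_\nu,u_\nu^0)$ satisfy $(\mathrm A_1)$--$(\mathrm A_2)$, and suppose that
\begin{equation}\label{scat}
\int_0^\infty|\D(\bar n_e,\bar w_e)(t)|_\infty\rmd t\leq M .
\end{equation}
Let $\rho_\nu^0$ satisfy $(\mathrm A_2)$, and put $\mathcal E_0=\sum_\nu\|\rho_\nu^0-\bar\rho_\nu^0\|_{s-2}+\|n_e^0-\bar n_e^0\|_{X^{s-1}}$. There is $\delta>0$ such that, if $\eps^2+\mathcal E_0\leq\delta$, the solution with data $(\rho_\nu^0,u_\nu^0)$ is global and satisfies \eqref{decay}. Moreover, for all $t\geq0$,
\begin{align}
\|u_i-\bar u_i\|_{X_t^{s-1}}&\leq C\eps^2h_i(t),\label{e1}\\
\|(n_e-\bar n_e,u_e-\bar u_e)\|_{X^{s-1}_t}&\leq C(\eps^2+\mathcal E_0)h_e(t),\label{e2}\\
(1+t)^d\|\rho_\nu-\bar\rho_\nu\|_{Y^{s-1}_t}+(1+t)^{d-1}\|\D\vp-\D\bar\vp\|_{X^{s-1}_t}&\leq C(\eps^2+\mathcal E_0),\label{e3}\\
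(1+t)^{dg_i}\|n_i-\bar n_i\|_{X^{s-2}_t}&\leq C(\eps^2+\|n_i^0-\bar n_i^0\|_{X^{s-2}}).\label{e4}
\end{align}
The order $\eps^2$ is optimal: if $\mathcal E_0=0$ and $\D\bar\vp(0)\not\equiv g_i\bar n_i^0\D\bar n_i^0$, then
\begin{equation}\label{lower}
\liminf_{\eps\to0}\ \eps^{-2}\sup_{0\leq t\leq1}|(u_i-\bar u_i)(t)|_\infty>0 .
\end{equation}
\end{theorem}

The last theorem shows that the condition $d\geq3$ cannot be removed.

\begin{theorem}\label{thm3}
Let $d=2$, $\gamma_i,\gamma_e>1$ and $A_i,A_e>0$.
\begin{itemize}
\item[\rm(i)] If $(\mathrm A_1)$ holds, $\rho^0_\nu\geq0$ and $\|\rho_\nu^0\|_{Y^s}+\|n_\nu^0\|_{X^s}\leq\delta$, then for every $\eps\in[0,1]$ the regular solution exists for $1+t\leq e^{c/\delta}$, where $c=c(s,\gamma_i,\gamma_e,\kappa,M)>0$.
\item[\rm(ii)] Let $u_i^0(x)=u_e^0(x)=x$. For every $j\in\mathbb N$ and $\delta>0$ there are $\eps_0>0$, $t_*<\infty$ and densities $\rho_\nu^0\geq0$ with
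\[
\rho_\nu^0,\ n_\nu^0\in C_c^\infty(B_2),\qquad \|\rho_\nu^0\|_{C^j}+\|n_\nu^0\|_{C^j}\leq\delta,
\]
such that for every $\eps\in[0,\eps_0]$ the problem \eqref{EP}--\eqref{data} has no regular solution on $[0,t_*]$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm1}\textup{(a)} contains the existence and decay statements of \cite[Theorem 1.1]{QZZ}. Indeed, under \eqref{old} their smallness condition makes $\rho_\nu^0$ small in $L^2$ by H\"older's inequality, and in $\dot H^{s-1}$ by Kateb's composition estimate \cite{Kateb}. No logarithm occurs in their range, and their $L^q$ bound for $\D\vp$ follows from \eqref{decay} and the Hardy-Littlewood-Sobolev inequality. The condition on $\rho_\nu^0$ in $(\mathrm A_2)$ is natural, since $\D\vp(0)\in X^s$ forces $\rho_i^0-\rho_e^0\in H^{s-1}$. Gaussians satisfy $(\mathrm A_2)$ for all $s$ and $\gamma_\nu$. Case \textup{(b)} admits neutral data of arbitrarily large density when $A_e$ and $\eps^2A_i$ are small.
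\end{remark}

\begin{remark}
By \eqref{decay}, every solution from Theorem \ref{thm1} satisfies \eqref{scat}, after enlarging $M$. The bounds \eqref{e1}--\eqref{e3} lose one derivative, as does \cite[Theorem 1.3]{QZZ}; unlike that theorem, we ask both sets of data to have the higher regularity. For identical data, interpolating \eqref{e4} with \eqref{decay} gives the order $\eps$ for $n_i$ in $X_t^{s-1}$.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm3}\textup{(ii)} uses the velocity equation at a vacuum point, and $\eps_0$ depends on the data. We do not decide whether small planar data are global when $\eps>0$ is fixed in advance and the smallness threshold may depend on it.
\end{remark}

In \S2 we pass to self-similar variables and outline the arguments. The local theory is in \S3. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in \S4, \S5 and \S6, respectively. Standard inequalities are collected in the appendix.

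\section{Reformulation and main strategies}

\subsection{Reformulation}
Let $\tau=\log(1+t)$ and $y=x/(1+t)$, and write $f^\sharp(\tau,y)=f(t,x)$. Define
\[
R_\nu=e^{d\tau}\rho_\nu^\sharp,\quad P_\nu=\eps_\nu n_\nu^\sharp,\quad W_\nu=w_\nu^\sharp,\quad \hV_\nu=\hu_\nu^\sharp-y,\quad V_\nu=\hV_\nu+W_\nu .
\]
Then $(\D_x\vp)^\sharp=e^{(1-d)\tau}E$, where $E=\D\Delta^{-1}(R_i-R_e)$. Since $\pa_t+u_\nu\cdot\D_x=e^{-\tau}(\pa_\tau+V_\nu\cdot\D_y)$, a regular solution satisfies
\begin{equation}\label{sys}
\begin{cases}
\pa_\tau R_\nu+\dive(R_\nu V_\nu)=0,\\[3pt]
(\pa_\tau+V_\nu\cdot\D+dg_\nu)P_\nu+g_\nu P_\nu\dive V_\nu=0,\\[3pt]
(\pa_\tau+V_\nu\cdot\D+1)W_\nu+W_\nu\cdot\D\hV_\nu+g_\nu P_\nu\D P_\nu=\eps_\nu^2q_\nu e^{-(d-2)\tau}E,
\end{cases}
\end{equation}
with initial data $(\rho_\nu^0,\eps_\nu n_\nu^0,0)$. By Lemma \ref{Lburgers},
\begin{equation}\label{hV}
\|\D\hV_\nu\|_{\Gamma^s}\leq Ce^{-\tau},\qquad\text{where}\quad \|f\|_{\Gamma^k}=|f|_\infty+\|\D f\|_{k-1}.
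\end{equation}

We regard $R_\nu$ and $P_\nu$ as independent unknowns. Nothing is lost by this. If $\Psi_\nu$ is the flow of $V_\nu$ and $\mathcal J_\nu$ is its Jacobian determinant, then
\begin{equation}\label{char}
R_\nu(\tau,\Psi_\nu)=R_\nu(0)\,\mathcal J_\nu^{-1},\qquad P_\nu(\tau,\Psi_\nu)=e^{-dg_\nu\tau}P_\nu(0)\,\mathcal J_\nu^{-g_\nu},
\end{equation}
so the relation between $\rho_\nu$ and $n_\nu$ is propagated.

Put $U_\nu=(P_\nu,W_\nu)$, and drop the index $\nu$ for a moment. The last two equations of \eqref{sys} read $\mathcal L[U]U=(0,\eps_\nu^2q_\nu e^{-(d-2)\tau}E)$, where
\[
\mathcal L[U^*]U=\pa_\tau U+\hV\cdot\D U+\sum_{j=1}^d\mathbb A^j(U^*)\pa_jU+(dgP,W)+(gP\dive\hV,\,W\cdot\D\hV)
\]
and
\[
\mathbb A^j(U)=\begin{pmatrix}W^{(j)}&gPe_j^\top\\ gPe_j&W^{(j)}I\end{pmatrix}.
\]
We shall use the quantities
\[
\Lambda=\sum_\nu|\D U_\nu|_\infty,\qquad \su=\sum_\nu\|U_\nu\|_{X^s},\qquad \sr=\sum_\nu\|R_\nu\|_{Y^s}.
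\]
Note that $\int\Lambda\rmd\tau=\int\sum_\nu|\D_x(\eps_\nu n_\nu,w_\nu)|_\infty\rmd t$.

\subsection{Main strategies}
The restrictions \eqref{old} come from estimating $\rho_\nu$ as a power of $n_\nu$. We instead propagate $R_\nu$ by its own equation, one derivative below $U_\nu$, and the Poisson equation restores that derivative. Logarithmic time for expanding flows (see for instance \cite{HJ}) and the use of several functions of the density as unknowns are familiar devices. For $d\geq3$ the force in \eqref{sys} is integrable in $\tau$, so all norms are controlled by $\int\Lambda\rmd\tau$. A stability estimate with time-independent constants then closes the argument. The rate $\eps^2$ is obtained by treating the ion pressure as a force.

For $d=2$ the factor $e^{-(d-2)\tau}$ disappears. Heavy ions form a weak but permanent trap in the variable $y$, which slowly concentrates a tiny electron density. We place the electrons in a thin double cone extending over many dyadic scales. Each scale compresses all smaller ones along the axis of the cone, and these contributions to $\D E$ add up although the densities stay small. Eventually $\dive u_e(t,0)$ becomes negative, and a Riccati inequality finishes the proof.

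Several ideas here are borrowed. The approximation of $\D E$ by an integral over larger scales is the key lemma of Kiselev-\v{S}ver\'ak \cite{KS}, used in scale-invariant H\"older norms as in Elgindi-Jeong \cite{EJ}. The reduction to a model in the scale variable is in the spirit of Elgindi \cite{Elgindi}. The Riccati inequality for the divergence is classical; see Chae-Tadmor \cite{CT}.

\section{Local existence and continuation}

In this section $d\geq2$ and $(\mathrm A_1)$ holds.

\subsection{Linear estimates}

\begin{lemma}\label{Llin}
Let $U^*=(P^*,W^*)\in L^\infty(0,T;X^s)$ and $V^*=\hV+W^*$. Let $1\leq m\leq s$, with $m\geq2$ if $d=2$. For data in $X^m$ and $Y^m$, and sources $F\in L^1(0,T;X^m)$ and $G\in L^1(0,T;Y^m)$, the equations
\[
\mathcal L[U^*]U=F,\qquad \pa_\tau R+\dive(RV^*)=G
\]
have unique solutions bounded in $X^m$ and $Y^m$. They are continuous in time in these spaces, and
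\begin{align}
\ddt\|U\|_{X^m}+b_\nu\|U\|_{X^m}&\leq C(e^{-\tau}+\|U^*\|_{X^s})\|U\|_{X^m}+C\|F\|_{X^m},\label{linU}\\
\ddt\|R\|_{Y^m}&\leq C(e^{-\tau}+\|U^*\|_{X^s})\|R\|_{Y^m}+C\|G\|_{Y^m}.\label{linR}
\end{align}
A solution of \eqref{sys} which is bounded in $Y^s\times X^s$ also satisfies the tame estimates
\begin{align}
\ddt\|U_\nu\|_{X^s}+b_\nu\|U_\nu\|_{X^s}&\leq C(e^{-\tau}+\Lambda)\|U_\nu\|_{X^s}+C\eps_\nu^2e^{-(d-2)\tau}\sr,\label{tameU}\\
\ddt\sr&\leq C(e^{-\tau}+\Lambda)\sr+C\max_\nu|R_\nu|_\infty\,\su .\label{tameR}
\end{align}
\end{lemma}

\begin{proof}
Apply $\pa^\alpha$, $1\leq|\alpha|\leq m$, to the first equation and test with $\pa^\alpha U$. By symmetry, the principal part contributes at most $C(|\D\hV|_\infty+|\D U^*|_\infty)|\pa^\alpha U|_2^2$. The term $(dgP,W)$ gives at least $b_\nu|\pa^\alpha U|_2^2$ on the left. The commutators are sums of products
\[
\pa^\beta(\D\hV)\,\pa^{\beta'}(\D U),\qquad \pa^\beta(\D U^*)\,\pa^{\beta'}(\D U),\qquad |\beta|+|\beta'|=|\alpha|-1,
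\]
which are bounded by \eqref{p1} with $k=s-1$. The last term of $\mathcal L$ is bounded by \eqref{p2} with $k=s$. Together with \eqref{hV}, this gives \eqref{linU} for $d\geq3$.

For $|\alpha|\leq m-1$, the expression $\pa^\alpha\dive(RV^*)-V^*\cdot\D\pa^\alpha R$ is a sum of products $\pa^\beta(\D V^*)\pa^{\beta'}R$ with $|\beta|+|\beta'|=|\alpha|$. Hence \eqref{p1} gives \eqref{linR} for $d\geq3$.

If $U^*=U$, we estimate the products not containing $\hV$ by \eqref{moser} instead, and the electric field by \eqref{p4}. This gives \eqref{tameU}--\eqref{tameR}.

For $d=2$ we add the $L^{4/3}$ transport estimate for $R$ and the $L^4$ transport estimate for $U$. In the latter the off-diagonal part of $\mathbb A^j$ is treated as a source. It is bounded by $|P^*|_\infty|\D U|_4\leq C\|U^*\|_{X^s}\|U\|_{X^2}$, and also by $|P^*|_4|\D U|_\infty$, which is the bound needed for \eqref{tameU}.

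For existence, replace $\hV$ in the transport terms by $\chi_N\hV$, where $\chi_N=\chi(y/N)$ is a smooth cutoff, as in \cite{QZZ}. For smooth compactly supported data and sources, the classical linear theory \cite{Kato,Majda} applies. Since $\hV$ grows at most linearly, $\hV\pa^\beta\chi_N$ is bounded uniformly in $N\geq1$ for $\beta\neq0$. Thus the above estimates hold on $[0,T]$ with constants independent of $N$. Let $N\to\infty$, and then use the density of $C_c^\infty$ in $X^m$ and $Y^m$. Finally, for any solution in the stated class, $\pa^\alpha U$ and $\pa^\alpha R$ are $L^2$ solutions of symmetric systems with globally Lipschitz coefficients and $L^1_\tau L^2_y$ sources. Friedrichs' mollification lemma and the same cutoffs justify the energy identities. This yields the estimates, uniqueness and time continuity.
\end{proof}

The same calculation applies to the scalar equation $\pa_\tau\cN+V^*\cdot\D\cN+g\cN\dive V^*=G$. It gives
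\begin{equation}\label{linN}
\ddt\|\cN\|_{X^m}\leq C(e^{-\tau}+\|W^*\|_{X^s})\|\cN\|_{X^m}+C\|G\|_{X^m}
\end{equation}
for $m\leq s-1$, and also for $m=s$ if $W^*=0$.

\subsection{The nonlinear problem}

\begin{lemma}\label{Lloc}
For data $(R_\nu,U_\nu)(0)\in Y^s\times X^s$, system \eqref{sys} has a unique maximal solution in $L^\infty_{\rm loc}([0,T^*);Y^s\times X^s)$, and it is continuous in time. If $T^*<\infty$, then $\int_0^{T^*}\Lambda\rmd\tau=\infty$. In particular $T^*$ does not depend on $s$ for smooth data.
\end{lemma}

\begin{proof}
Starting from the initial data, define iterates by
\[
\mathcal L[U_\nu^k]U_\nu^{k+1}=(0,\eps_\nu^2q_\nu e^{-(d-2)\tau}E^k),\qquad \pa_\tau R_\nu^{k+1}+\dive(R_\nu^{k+1}V_\nu^k)=0 .
\]
By \eqref{linU}, \eqref{linR} and \eqref{p4}, they stay in a ball of $Y^s\times X^s$ for a time depending only on the norm of the data. The differences of consecutive iterates solve the same linear equations, with sources
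\[
\mathbb A^j(U^k-U^{k-1})\pa_jU^k,\qquad E^k-E^{k-1},\qquad \dive\big(R^k(W^k-W^{k-1})\big).
\]
By \eqref{p2}--\eqref{p4} with $k=s-1$, these are controlled at the level $m=s-1$ by the previous difference. So the iteration contracts in $Y^{s-1}\times X^{s-1}$ on a shorter interval, and the limit is a solution bounded in $Y^s\times X^s$. The same difference estimate gives uniqueness, and Lemma \ref{Llin} gives continuity.

If $T^*$ and $\int_0^{T^*}\Lambda\rmd\tau$ are finite, then $|R_\nu|_\infty$ is bounded by \eqref{char}. The inequalities \eqref{tameU}--\eqref{tameR} are then linear in $(\su,\sr)$. So these norms stay bounded and the solution continues.
\end{proof}

By \eqref{char}, this lemma provides the unique maximal regular solution of \eqref{EP}--\eqref{data}. When $\eps=0$ one has $U_i=0$, and $e^{dg_i\tau}n_i^\sharp$ is bounded in $X^s$ for all time by \eqref{linN}.

\section{Global-in-time well-posedness for $d\geq3$}

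In this section and the next, $d\geq3$ and $\mu=\frac12\min\{b_i,b_e\}\leq\frac12$. We write $H_\nu(\tau)=h_\nu(e^\tau-1)$. Then
\begin{equation}\label{duh}
e^{-b_\nu\tau}+\int_0^\tau e^{-b_\nu(\tau-\tau')}\big(e^{-(d-2)\tau'}+H_\nu(\tau')^2\big)\rmd\tau'\leq CH_\nu(\tau)\leq Ce^{-\mu\tau}.
\end{equation}

\subsection{Uniform \textit{a priori} estimates}

\begin{lemma}\label{Lapriori}
Let $(\mathrm A_1)$--$(\mathrm A_2)$ hold, and suppose that $\int_0^T\Lambda\rmd\tau\leq L$. Then on $[0,T]$,
\[
\|R_\nu\|_{Y^s}\leq C,\qquad \|U_\nu\|_{X^s}\leq C\eps_\nu H_\nu(\tau),
\]
and \eqref{decay} holds there. The constant $C$ depends on $L$ but not on $T$ or $\eps$.
\end{lemma}

\begin{proof}
By \eqref{hV} and the hypothesis, $C^{-1}\leq\mathcal J_\nu\leq C$. Thus \eqref{char} gives $|R_\nu|_\infty\leq C$ and the second line of \eqref{decay}. Since $d-2-\mu\geq\mu$, \eqref{tameU}--\eqref{tameR} imply
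\[
\ddt(e^{\mu\tau}\su+\sr)\leq C(\Lambda+e^{-\mu\tau})(e^{\mu\tau}\su+\sr).
\]
Hence $\sr\leq C$. Insert this in \eqref{tameU}, and use $\|U_\nu(0)\|_{X^s}\leq\eps_\nu M$ and \eqref{duh}, to obtain the bound for $U_\nu$. The bound for $\D\vp$ follows from \eqref{p4}.
\end{proof}

\subsection{Stability}

\begin{lemma}\label{Ldiff}
Let $(\bar R,\bar U)$ solve \eqref{sys} on $[0,T]$. Let $(R,U)$ solve the same system, with the same $\eps$ and $\hV_\nu$, but with an additional force $G$ in the equation for $W_i$. Suppose that both satisfy $\sr+e^{\mu\tau}\su\leq L$. For $1\leq m\leq s-1$ put
\[
\mathcal Y_m=\sum_\nu\big(\|R_\nu-\bar R_\nu\|_{Y^m}+e^{\mu\tau}\|U_\nu-\bar U_\nu\|_{X^m}\big).
\]
Then, with $C$ depending on $L$ but not on $T$ or $\eps$,
\[
\sup_{[0,T]}\mathcal Y_m\leq C\Big(\mathcal Y_m(0)+\int_0^Te^{\mu\tau}\|G\|_{X^m}\rmd\tau\Big).
\]
\end{lemma}

\begin{proof}
Denote differences by a tilde, and put $G_i=G$, $G_e=0$. Then
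\begin{gather*}
\mathcal L[U_\nu]\tilde U_\nu=-\sum_j\mathbb A^j(\tilde U_\nu)\pa_j\bar U_\nu+\big(0,\eps_\nu^2q_\nu e^{-(d-2)\tau}\tilde E+G_\nu\big),\\
\pa_\tau\tilde R_\nu+\dive(\tilde R_\nu V_\nu)=-\dive(\bar R_\nu\tilde W_\nu).
\end{gather*}
Lemma \ref{Llin} and \eqref{p2}--\eqref{p4} give
\begin{equation}\label{dU}
\ddt\|\tilde U_\nu\|_{X^m}+b_\nu\|\tilde U_\nu\|_{X^m}\leq Ce^{-\mu\tau}\|\tilde U_\nu\|_{X^m}+C\eps_\nu^2e^{-(d-2)\tau}\mathcal Y_m+C\|G_\nu\|_{X^m}
\end{equation}
and $\ddt\|\tilde R_\nu\|_{Y^m}\leq Ce^{-\mu\tau}\mathcal Y_m$. Therefore $\mathcal Y_m'\leq Ce^{-\mu\tau}\mathcal Y_m+Ce^{\mu\tau}\|G\|_{X^m}$, and Gr\"onwall's inequality applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We compare with a solution of \eqref{sys} for which $\bar U_\nu=0$. In case (a), take $\bar R_\nu=0$. In case (b) we have $\hV_i=\hV_e$, and we let $\bar R_i=\bar R_e$ solve the continuity equation with this velocity and with datum $\rho_e^0$. It is bounded in $Y^s$ by \eqref{linR}. In both cases $\bar E=0$, so $(\bar R,0)$ solves \eqref{sys} for every $\eps$, and $\mathcal Y_1(0)\leq2\delta$.

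Suppose that $\int_0^T\Lambda\rmd\tau\leq1$. Lemmas \ref{Lapriori} and \ref{Ldiff} give
\[
\|U_\nu\|_{X^s}\leq Ce^{-\mu\tau},\qquad \|U_\nu\|_{X^1}\leq C\delta e^{-\mu\tau}.
\]
By \eqref{GN}, $\Lambda\leq C\delta^\vartheta e^{-\mu\tau}$ with $\vartheta>0$. So $\int_0^T\Lambda\rmd\tau\leq\frac12$ if $\delta$ is small. By continuity and Lemma \ref{Lloc} the solution is global, and Lemma \ref{Lapriori} gives \eqref{decay}. \qed

\section{Global error estimates}

This section proves Theorem \ref{thm2}. The limiting solution has $\bar U_i=0$ and $\int_0^\infty\bar\Lambda\rmd\tau\leq M$, so Lemma \ref{Lapriori} applies to it.

\subsection{Global existence and upper bounds}
Suppose that the solution with parameter $\eps$ satisfies $\int_0^T\Lambda\rmd\tau\leq M+1$. By Lemma \ref{Lapriori}, $\|U_i\|_{X^s}\leq C\eps H_i$. Replace $U_i=(P_i,W_i)$ by $(0,W_i)$ and leave the other unknowns unchanged. The result solves \eqref{sys} \emph{with $\eps=0$} and with the additional ion force
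\[
G=-g_iP_i\D P_i+\eps^2e^{-(d-2)\tau}E .
\]
By \eqref{p2} and \eqref{p4},
\[
\|G\|_{X^{s-1}}\leq C\eps^2\big(H_i^2+e^{-(d-2)\tau}\big).
\]
Lemma \ref{Ldiff} now gives
\begin{equation}\label{Ys}
\sup_{[0,T]}\mathcal Y_{s-1}\leq C(\eps^2+\mathcal E_0).
\end{equation}
By \eqref{GN}, it follows that $\Lambda\leq\bar\Lambda+C\big((\eps^2+\mathcal E_0)^\vartheta+\eps\big)e^{-\mu\tau}$. For small $\delta$ this improves the assumption to $\int_0^T\Lambda\rmd\tau\leq M+\frac12$. Hence the solution is global, and \eqref{decay} and \eqref{Ys} hold for all time.

Estimate \eqref{e3} follows from \eqref{Ys} and \eqref{p4}. For $\nu=e$, \eqref{dU}, \eqref{Ys} and \eqref{duh} give \eqref{e2}. For $\nu=i$ the term with $\mathcal Y_m$ in \eqref{dU} is absent, since we apply it to the system with $\eps=0$. As $W_i(0)=0$, the bound for $G$ and \eqref{duh} give \eqref{e1}.

Finally, put $\cN=e^{dg_i\tau}n_i^\sharp$ and $\tilde\cN=\cN-\bar\cN$. Then
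\[
\pa_\tau\tilde\cN+V_i\cdot\D\tilde\cN+g_i\tilde\cN\dive V_i=-W_i\cdot\D\bar\cN-g_i\bar\cN\dive W_i .
\]
Since $\bar\cN$ is bounded in $X^s$, \eqref{p2} and \eqref{e1} bound the right side in $X^{s-2}$ by $C\eps^2H_i$. Now \eqref{linN} gives \eqref{e4}.

\subsection{Optimality}
Let $\mathcal E_0=0$, and suppose that \eqref{lower} fails. Then $\eps^{-2}w_i\to0$ uniformly on $[0,1]\times\R^d$ along a sequence $\eps\to0$. Divide the equation
\[
\pa_tw_i+\hu_i\cdot\D w_i+w_i\cdot\D u_i=\eps^2\big(\D\vp-\tfrac12g_i\D n_i^2\big)
\]
by $\eps^2$. The left side tends to zero in distributions, because $\D u_i$ is bounded. By \eqref{e3} and \eqref{e4}, the right side tends to $\D\bar\vp-g_i\bar n_i\D\bar n_i$. This function is continuous, so it vanishes at $t=0$, contrary to the hypothesis. \qed

\section{The two-dimensional case}

From now on $d=2$.

\subsection{Almost global existence}
Since $\Lambda\leq C\su$ and $|R_\nu|_\infty\leq C\sr$, \eqref{tameU}--\eqref{tameR} give
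\[
\sr'\leq C(e^{-\tau}+\su)\sr,\qquad \su'+\min\{b_i,b_e\}\su\leq C(e^{-\tau}+\su)\su+C\sr .
\]
As long as $\int_0^\tau\su\leq1$, we get first $\sr\leq C\delta$ and then $\su\leq C\delta$. Hence $\int_0^\tau\su\leq\frac12$ for $\tau\leq c/\delta$, and Lemma \ref{Lloc} proves Theorem \ref{thm3}(i).

\subsection{Two lemmas}
Let $0<\lambda<\frac14$, $\beta=1-2\lambda$, $J=\diag(-1,1)$ and $\cD=2\lambda\xi\pa_\xi$. The first lemma solves the model for the deformation of the electrons.

\begin{lemma}\label{Lmodel}
There are $\xi_1>0$ and a matrix $Q(\xi)=\diag(Q_1,Q_2)$, Lipschitz on $[0,\xi_1]$ and smooth on $(0,\xi_1]$, such that $Q(0)=I$, $0<Q_1\leq1\leq Q_2$,
\begin{equation}\label{model}
\cD^2Q+\beta\cD Q=\Sigma Q,\qquad \Sigma(\xi)=J\int_0^\xi Q_1(\zeta)^{-2}\rmd\zeta,
\end{equation}
and $\tr(\cD Q\,Q^{-1})(\xi_1)\leq-4$.
\end{lemma}

\begin{proof}
Consider the integral equations
\[
\cD Q(\xi)=\int_0^\xi\Big(\frac\zeta\xi\Big)^{\frac\beta{2\lambda}}(\Sigma Q)(\zeta)\frac{\mathrm d\zeta}{2\lambda\zeta},\qquad Q(\xi)=I+\int_0^\xi\cD Q(\zeta)\frac{\mathrm d\zeta}{2\lambda\zeta}.
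\]
For continuous diagonal $Q$ close to $I$, both $\Sigma$ and its variation with respect to $Q$ carry a factor $\xi$. So the equations define a contraction on a short interval. The solution satisfies $\cD Q=O(\xi)$ and is therefore Lipschitz. Continue it as a solution of an ordinary differential system to the maximal interval $[0,\xi_*)$ on which $Q_1>0$. The first integral equation gives $\cD Q_1<0<\cD Q_2$. Hence $Q_1\leq1\leq Q_2$ and $S:=\int_0^\xi Q_1^{-2}\geq\xi$.

The functions $z_j=\cD Q_j/Q_j$ satisfy
\[
\cD z_1+\beta z_1+z_1^2=-S,\qquad \cD z_2+\beta z_2+z_2^2=S .
\]
For $\xi\geq1$ this gives $\cD z_1\leq-\frac12(z_1^2+1)$, so $\xi_*<\infty$. Moreover $Q_1\downarrow0$ at $\xi_*$, since otherwise $S$ would stay bounded and the solution would continue. Thus $z_1$ is not integrable near $\xi_*$, and neither is $z_1^2$. Adding the two equations gives
\[
\cD(z_1+z_2)+\beta(z_1+z_2)=-z_1^2-z_2^2 .
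\]
Hence $z_1+z_2\to-\infty$ as $\xi\uparrow\xi_*$, and any $\xi_1$ close to $\xi_*$ will do.
\end{proof}

The second lemma is a form of the key lemma of \cite{KS,EJ}. Away from the origin, the kernel of $\D^2\Delta^{-1}$ is
\[
\cK(z)=\frac1{2\pi|z|^2}\Big(I-2\frac{z\otimes z}{|z|^2}\Big),\qquad\text{so that}\quad \cK(\pm re_1)=\frac{J}{2\pi r^2}.
\]
Define the dilation-invariant seminorm
\[
[f]_\Omega=\sup_{x\neq x'\in\Omega\setminus\{0\}}\Big(\frac{\min\{|x|,|x'|\}}{|x-x'|}\Big)^{1/2}|f(x)-f(x')|,\qquad [f]=[f]_{\R^2}.
\]
It satisfies $[fh]\leq|f|_\infty[h]+|h|_\infty[f]$. A bi-Lipschitz change of variables fixing the origin changes it by a bounded factor.

\begin{lemma}\label{Lkey}
Let $f$ have compact support and $|f|_\infty+[f]\leq m$. Then $F=\D\Delta^{-1}f$ satisfies
\[
[\D F]\leq Cm,\qquad \Big|\D F(z)-\int_{|\zeta|>|z|}\cK(\zeta)f(\zeta)\rmd\zeta\Big|\leq Cm\quad(z\neq0).
\]
\end{lemma}

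\begin{proof}
Split $f$ by a fixed smooth partition of unity into pieces supported in $\{|\zeta|\leq\frac12\}$, $\{\frac14\leq|\zeta|\leq8\}$ and $\{|\zeta|\geq4\}$. On the annulus $\frac34\leq|z|\leq\frac32$, the contribution of the first piece to $\D F$ has $C^1$ norm at most $Cm$. That of the second has $C^{1/2}$ norm at most $Cm$, by the Schauder estimate. For the third piece, use
\[
|\cK(z-\zeta)-\cK(\zeta)|+|\D\cK(z-\zeta)|\leq C|\zeta|^{-3}.
\]
By dilation invariance, this proves the second assertion. It also proves the first for pairs with $|x|\leq|x'|$ and $|x-x'|\leq|x|/4$. For the remaining pairs with $|x|\leq|x'|$, the second assertion gives
\[
|\D F(x)-\D F(x')|\leq Cm\Big(1+\log\frac{|x'|}{|x|}\Big)\leq Cm\Big(\frac{|x-x'|}{|x|}\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The initial data}
We take $u_\nu^0=x$, so that $\hV_\nu=0$ and $V_\nu=W_\nu$. By Lemma \ref{Lloc} it suffices to prove Theorem \ref{thm3}(ii) for $s=5$. All cutoff functions below are nonnegative and are chosen so that each of their positive powers is smooth; they can be built from $e^{-1/x}$.

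Five parameters are fixed in the following order:
\[
\lambda\text{ small},\qquad\theta\text{ small},\qquad\alpha\text{ small},\qquad T\text{ large},\qquad\eps_0\text{ small}.
\]
A constant $C_\lambda$, $C_\theta$, $C_\alpha$ or $C_T$ may depend on the indicated parameter, on the earlier ones, and on $A_\nu$ and $\gamma_\nu$. A plain $C$ depends only on $\gamma_i,\gamma_e$. We may assume that $\alpha\leq\lambda$, and that each product $C_\theta\alpha$ occurring below is at most $\lambda$.

\emph{Ions.} Fix a radial $\psi\in C_c^\infty(B_2)$ with $\psi\leq1$ and $\psi=1$ on $B_1$. Put
\[
\rho_i^0=2\lambda(1-\lambda)\psi,\qquad E^0=\D\Delta^{-1}\rho_i^0 .
\]
Then $E^0(y)=\lambda(1-\lambda)y$ on $B_1$, and $|\D E^0|_\infty\leq C\lambda$. In this field, an electron released from rest at $a\in B_1$ follows the path $\ell(\tau)a$, where
\[
\ell''+\ell'+\lambda(1-\lambda)\ell=0,\qquad \ell(\tau)=\frac{1-\lambda}\beta e^{-\lambda\tau}-\frac\lambda\beta e^{-(1-\lambda)\tau}.
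\]
From $\ell'\leq0$ and $\ell'+\lambda\ell=\lambda e^{-(1-\lambda)\tau}$ we obtain
\begin{equation}\label{ell}
e^{-\lambda\tau}\leq\ell\leq1,\qquad -\lambda\leq\ell'/\ell\leq0,\qquad \tilde\beta:=1+2\ell'/\ell=\beta+O(e^{-\beta\tau}),\qquad\tilde\beta\geq\tfrac12 .
\end{equation}

\emph{Electrons.} With $Q$ from Lemma \ref{Lmodel}, put
\[
m_0=\min Q_1,\qquad r_0=(4\max Q_2)^{-1},\qquad B=B_{2r_0}.
\]
Let $\Phi$ be an even smooth function on the unit circle, supported within angle $\theta$ of $\pm e_1$, with integral $2\pi$. Let $\chi\in C_c^\infty((0,1/\alpha))$ satisfy $\chi\leq1$, $|\chi'|\leq C$, and $\chi=1$ on $[1,1/\alpha-1]$. Define
\[
f_0(a)=\alpha\,\Phi\Big(\frac a{|a|}\Big)\chi\Big(\log\frac{r_0}{|a|}\Big),\qquad k(a)=\min\Big\{1,\alpha\log^+\frac{r_0}{|a|}\Big\},\quad k(0)=1 .
\]
Then $f_0\in C_c^\infty(B_{r_0}\setminus\{0\})$, and
\begin{equation}\label{f0}
|f_0|_\infty+[f_0]\leq C_\theta\alpha,\qquad \int\frac{f_0(a)}{|a|^2}\rmd a\leq2\pi .
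\end{equation}
Finally, set
\[
\omega(\tau)=\xi_1e^{2\lambda(\tau-T)},\qquad \eta=\Big(\frac{1-\lambda}\beta\Big)^2\omega(0),\qquad \rho_e^0=\eta f_0 .
\]
We then have
\begin{equation}\label{om}
\tilde\omega:=\eta\ell^{-2}=\omega\,\big(1+O(e^{-\beta\tau})\big),\qquad \int_0^T\omega\rmd\tau\leq C_\lambda,\qquad \int_0^T\omega e^{-\beta\tau}\rmd\tau\leq C_\lambda e^{-2\lambda T}.
\end{equation}
The ion data tend to zero in $C^j$ as $\lambda\to0$, and the electron data do so as $T\to\infty$. Thus the data meet the size requirement of Theorem \ref{thm3}(ii). By uniqueness, the densities remain even and the velocities remain odd in $y$.

\subsection{Evolution up to time $T$}
Let $\Psi(\tau,a)$ be the flow of $V_e$. Write $\Psi=\ell Z$, and let $\cZ=\D_aZ$ be the Jacobian matrix. By symmetry $Z(\tau,0)=0$. Define $f$ and $F$ by
\[
f(\tau,Z(\tau,a))=\frac{f_0(a)}{\det\cZ(\tau,a)},\qquad F=\D\Delta^{-1}f .
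\]
Then $R_e(\tau,y)=\tilde\omega f(\tau,y/\ell)$. With primes denoting $\pa_\tau$, the electron equation in \eqref{sys} becomes
\[
\Psi''+\Psi'=-E^0(\Psi)+\eta\ell^{-1}F(Z)+\fe(\tau,\Psi),\qquad \fe:=-g_eP_e\D P_e-\D\Delta^{-1}(R_i-\rho_i^0).
\]
As long as $\Psi(\tau,B)\subset B_1$, differentiation in $a$ gives, on $B$,
\begin{equation}\label{cZ}
\cZ''+\tilde\beta\cZ'=\big(\tilde\omega\D F(Z)+\D\fe(\Psi)\big)\cZ,\qquad \cZ(0)=I,\quad \cZ'(0)=0 .
\end{equation}
We compare $\cZ$ with $\bar Q(\tau,a)=Q(\omega(\tau)k(a))$. By Lemma \ref{Lmodel},
\begin{equation}\label{barQ}
\bar Q''+\beta\bar Q'=\Sigma(\omega k)\bar Q,\qquad |\bar Q-I|+|\bar Q'|+|\Sigma(\omega k)|\leq C_\lambda\omega\quad\text{on }[0,T].
\end{equation}
Put $\fd(\tau)=\sup_B|\cZ-\bar Q|$, where matrices carry the operator norm.

\begin{lemma}\label{Lboot}
The parameters can be chosen so that, for all $\eps\in[0,\eps_0]$, the solution exists on $[0,T]$ and $\dive V_e(T,0)\leq-3$.
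\end{lemma}

\begin{proof}
Assume that on some interval $[0,T_1]\subset[0,T]$ the solution exists and satisfies
\begin{gather}
\fd\leq\tfrac12m_0,\qquad [\cZ]_B\leq1,\label{B1}\\
\int_0^{T_1}\big(\|\fe\|_{W^{2,\infty}}+|\D P_e|_\infty+|\D U_i|_\infty\big)\rmd\tau\leq\alpha .\label{B2}
\end{gather}
When $T$ is large, this holds for small $T_1$. We shall improve all three bounds.

\smallskip
\emph{Step 1: the electron field.} By \eqref{B1}, on $B$ the symmetric part of $\cZ$ is at least $\frac12m_0$, and $|\cZ|\leq\frac32\max Q_2$. Since $B$ is convex,
\[
\tfrac12m_0|a-a'|\leq|Z(a)-Z(a')|\leq\tfrac32\max Q_2\,|a-a'|\qquad(a,a'\in\bar B).
\]
In particular $\Psi(\tau,B)\subset B_1$, so \eqref{cZ} holds. As $Z(\tau,\cdot)$ is a homeomorphism of the plane, the support of $f$ is at distance at least $\frac12m_0r_0$ from the complement of $Z(B)$. Together with \eqref{f0} and \eqref{B1}, these facts give
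\begin{equation}\label{fsmall}
|f|_\infty+[f]\leq C_\theta\alpha .
\end{equation}
Lemma \ref{Lkey} now yields $[\D F(Z)]_B\leq C_\theta\alpha$ and, for $a\in B$,
\[
\D F(Z(a))=\int_{|a'|>|a|}\cK(Z(a'))f_0(a')\rmd a'+O(C_\theta\alpha).
\]
Here we replaced the region $\{|\zeta|>|Z(a)|\}$ by $Z(\{|a'|>|a|\})$. Within the support of $f$, the two regions differ only where $C_\lambda^{-1}|a|\leq|\zeta|\leq C_\lambda|a|$, so the cost is $C_\lambda|f|_\infty$. At $a=0$ the formula is exact, because $f$ vanishes near the origin.

For $0<\sigma\leq1$ we have $|k(\sigma a')-k(a')|\leq\alpha\log(1/\sigma)$. Since $Q$ is Lipschitz and $Z(a')=\int_0^1\cZ(\sigma a')a'\rmd\sigma$, it follows that
\[
|Z(a')-\bar Q(a')a'|\leq(\fd+C_\lambda\alpha)|a'| .
\]
Both vectors have length comparable to $|a'|$. On the support of $f_0$ we therefore have
\[
|a'|^2\,\cK(Z(a'))=\frac{J}{2\pi\,Q_1(\omega k(a'))^2}+O\big(C_\lambda(\fd+\alpha+\theta)\big).
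\]
Integrate in polar coordinates with $k'=\alpha\log(r_0/|a'|)$, using \eqref{f0} for the error. Since $\chi(k'/\alpha)=1$ on $[\alpha,1-\alpha]$, the main term is $J\int_0^{k(a)}Q_1(\omega k')^{-2}\rmd k'+O(C_\lambda\alpha)$. We conclude that on $B$,
\begin{equation}\label{strain}
\big|\omega\D F(Z)-\Sigma(\omega k)\big|\leq\omega\big(C_\lambda(\fd+\theta)+C_\theta\alpha\big),\qquad |\D F(Z)|\leq C_\lambda .
\end{equation}

\smallskip
\emph{Step 2: improvement of \eqref{B1}.} If $v''+\tilde\beta v'=h$, then $\tilde\beta\geq\frac12$ implies, in any seminorm,
\[
\|v'(\tau)\|\leq e^{-\tau/2}\|v'(0)\|+\int_0^\tau e^{-(\tau-\tau')/2}\|h\|\rmd\tau' .
\]
Hence
\begin{equation}\label{ode}
\|v(\tau)\|+\|v'(\tau)\|+\int_0^\tau\|v'\|\leq C\Big(\|v(0)\|+\|v'(0)\|+\int_0^\tau\|h\|\Big).
\end{equation}
Apply this in $L^\infty(B)$ to $v=\cZ-\bar Q$. Its initial values are $O(C_\lambda e^{-2\lambda T})$. By \eqref{ell} and \eqref{om}--\eqref{strain},
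\[
\sup_B|h|\leq\omega\big(C_\lambda(\fd+\theta+e^{-\beta\tau})+C_\theta\alpha\big)+C_\lambda|\D\fe|_\infty .
\]
Gr\"onwall's inequality, \eqref{om} and \eqref{B2} give
\begin{equation}\label{close}
\sup_B\big(|\cZ-\bar Q|+|\cZ'-\bar Q'|\big)\leq C_\lambda\theta+C_\theta\alpha+C_\lambda e^{-2\lambda T}.
\end{equation}
Next apply \eqref{ode} to \eqref{cZ} in the seminorm $[\cdot]_B$. The initial values have seminorm zero, and the right side has seminorm at most
\[
(C_\lambda\omega+|\D\fe|_\infty)[\cZ]_B+C_\theta\alpha\omega+C_\lambda|\D^2\fe|_\infty .
\]
Thus $[\cZ]_B\leq C_\theta\alpha$. Choosing $\theta$, then $\alpha$, and then $T$, we get $\fd\leq\frac14m_0$ and $[\cZ]_B\leq\frac12$.

\smallskip
\emph{Step 3: a Lipschitz bound on the whole plane.} For $a\in B$,
\begin{equation}\label{gradV}
\D V_e(\tau,\Psi(\tau,a))=(\ell'/\ell)I+\cZ'\cZ^{-1}.
\end{equation}
Moreover $\int_0^{T_1}\sup_B|\cZ'|\rmd\tau\leq C_\lambda$, by \eqref{ode} applied to \eqref{cZ}. For $a\notin B$, the distance bound of Step 1 and \eqref{fsmall} give $\tilde\omega|\D F(Z(a))|\leq C_\theta\alpha\leq\lambda$. Along such a path, $\mathcal G=\D V_e(\Psi)$ solves
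\[
\mathcal G'+\mathcal G+\mathcal G^2=-\D E^0(\Psi)+\tilde\omega\D F(Z)+\D\fe(\Psi),\qquad \mathcal G(0)=0 .
\]
The first two terms on the right are $O(\lambda)$, and the third has time integral at most $C\alpha\leq C\lambda$. So $|\mathcal G|\leq C\lambda$ if $\lambda$ is small. Combining both regions with \eqref{B2}, we obtain
\begin{equation}\label{Lip}
\int_0^\tau\Lambda\rmd\tau'\leq C\lambda\tau+C_\lambda .
\end{equation}
Also, by \eqref{fsmall}, \eqref{char} and \eqref{B2},
\begin{equation}\label{Rinf}
|R_e|_\infty\leq C_\theta\alpha\,\eta e^{2\lambda\tau}\leq\lambda,\qquad |R_i|_\infty\leq C\lambda .
\end{equation}

\smallskip
\emph{Step 4: improvement of \eqref{B2}.} By \eqref{Rinf}, the last term of \eqref{tameR} is at most $C\lambda\su$. For a suitable $C'=C'(\gamma_i,\gamma_e)$, it is absorbed by $C'\lambda$ times the damping term of \eqref{tameU}. Hence
\[
(\sr+C'\lambda\su)'\leq C(e^{-\tau}+\Lambda+\lambda)(\sr+C'\lambda\su).
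\]
The initial norms are at most $C_\alpha$, uniformly for large $T$ and $\eps\leq1$. So \eqref{Lip} gives
\[
\su+\sr\leq C_\alpha e^{C\lambda\tau}.
\]
Since $P_e$ is a constant multiple of $e^{-2g_e\tau}R_e^{g_e}$, \eqref{Rinf} gives $|P_e|_\infty\leq C_\alpha\eta^{g_e}e^{-2g_e(1-\lambda)\tau}$. By \eqref{GN2},
\[
\|P_e\|_{W^{3,\infty}}\leq C|P_e|_\infty^{1/4}\su^{3/4}\leq C_\alpha\eta^{g_e/4}e^{-g_e\tau/4},
\]
provided that $\lambda$ is small in terms of $\gamma_i,\gamma_e$ alone. As $\eta\to0$ when $T\to\infty$, we can now fix $T$ so that the terms containing $P_e$ contribute at most $\alpha/4$ to \eqref{B2}.

For this $T$, \eqref{tameU} with $\nu=i$ gives $\|U_i\|_{X^5}\leq C_T\eps$. Integrating $\pa_\tau R_i=-\dive(R_iW_i)$ and using \eqref{p3}--\eqref{p4}, we obtain
\[
\|\D\Delta^{-1}(R_i-\rho_i^0)\|_{W^{2,\infty}}\leq C\|R_i-\rho_i^0\|_{Y^4}\leq C_T\eps .
\]
So the remaining terms contribute at most $\alpha/4$ if $\eps\leq\eps_0$ and $\eps_0$ is small.

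\smallskip
\emph{Step 5: conclusion.} The quantities in \eqref{B1}--\eqref{B2} are continuous in time, and all three bounds have been improved. By \eqref{Lip} and Lemma \ref{Lloc}, the solution exists up to $T_1=T$. Now $\omega(T)k(0)=\xi_1$, so $\bar Q(T,0)=Q(\xi_1)$ and $\bar Q'(T,0)=\cD Q(\xi_1)$. In Step 2 we may make the right side of \eqref{close} as small as we wish in terms of $\lambda$. Then \eqref{gradV} and $\ell'\leq0$ give
\[
\dive V_e(T,0)\leq\tr(\cD Q\,Q^{-1})(\xi_1)+1\leq-3.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm3}(ii)}
Return to the variables $(t,x)$, and let $t_0=e^T-1$ and $\mathcal M(t)=\D u_e(t,0)$. By Lemma \ref{Lboot},
\[
\tr\mathcal M(t_0)=\frac{2+\dive V_e(T,0)}{1+t_0}\leq-\frac1{1+t_0}.
\]
As long as the solution exists, $u_e(t,0)=0$ and $\rho_e$ vanishes near the origin. Hence
\[
\mathcal M'+\mathcal M^2=-\D^2\vp(t,0),\qquad \mathcal M(0)=I .
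\]
The transpose of $\mathcal M$ solves the same problem, so $\mathcal M$ is symmetric. Taking the trace gives
\[
(\tr\mathcal M)'+\tfrac12(\tr\mathcal M)^2\leq-\Delta\vp(t,0)=-\rho_i(t,0)\leq0 .
\]
Therefore $\tr\mathcal M$ cannot remain finite on $[t_0,t_*]$, where $t_*=t_0+2(1+t_0)$. So no regular solution exists on $[0,t_*]$, for any $\eps\in[0,\eps_0]$. \qed

\appendix
\section{Some basic lemmas}

\begin{lemma}[\cite{Grassin}; see also \cite{BDDN,QZZ}]\label{Lburgers}
Under $(\mathrm A_1)$, problem \eqref{burgers} has a unique global classical solution, and
\[
\D\hu_\nu=\frac I{1+t}+\frac{K_\nu(t,x)}{(1+t)^2},\qquad |K_\nu|_\infty\leq C,\qquad |\D^jK_\nu|_2\leq C(1+t)^{\frac d2-j}\quad(1\leq j\leq s),
\]
where $C=C(d,s,\kappa,M)$.
\end{lemma}

Since $\D\hV_\nu=e^{-\tau}K_\nu^\sharp$, this gives \eqref{hV}. We also use the Moser inequality (see \cite{Majda})
\begin{equation}\label{moser}
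|\pa^\beta f\,\pa^{\beta'}h|_2\leq C\big(|f|_\infty|\D^jh|_2+|h|_\infty|\D^jf|_2\big),\qquad j=|\beta|+|\beta'|,
\end{equation}
and two cases of the Gagliardo-Nirenberg inequality:
\begin{gather}
|\D f|_\infty\leq C\|f\|_{X^1}^\vartheta\|f\|_{X^s}^{1-\vartheta},\qquad \vartheta=\frac{2s-d-2}{2s-2}>0,\label{GN}\\
\|f\|_{W^{3,\infty}}\leq C|f|_\infty^{1/4}\|f\|_{X^5}^{3/4}\qquad(d=2).\label{GN2}
\end{gather}

\begin{lemma}
Let $k>d/2$ be an integer. Then
\begin{align}
|\pa^\beta f\,\pa^{\beta'}h|_2&\leq C\|f\|_{\Gamma^k}\|h\|_j,&&|\beta|+|\beta'|\leq j\leq k,\label{p1}\\
\|fh\|_{X^j}&\leq C\|f\|_{\Gamma^k}\|h\|_{X^j},&&1\leq j\leq k,\label{p2}\\
\|\dive(fh)\|_{Y^j}&\leq C\|f\|_{Y^{k+1}}\|h\|_{X^j},&&1\leq j\leq k,\label{p3}\\
\|\D\Delta^{-1}f\|_{X^j}&\leq C\|f\|_{Y^j},&&j\geq1.\label{p4}
\end{align}
\end{lemma}

\begin{proof}
We use the product rule $H^{a}\cdot H^{b}\subset H^{c}$, valid for $a,b\geq c\geq0$ and $a+b-c>d/2$. Estimate \eqref{p1} is trivial if $\beta=0$. Otherwise $\pa^\beta f\in H^{k-|\beta|}$ and $\pa^{\beta'}h\in H^{|\beta|}$, and the rule applies.

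For \eqref{p2} and \eqref{p3}, the term $f\D h$ is bounded in $H^{j-1}$ by \eqref{p1}. To bound $h\D f$, split $h$ into frequencies below and above one. By Bernstein's inequality, the two parts are bounded by $C\|h\|_{X^j}$ in $W^{k,\infty}$ and $H^j$, respectively. Both multiply $H^{k-1}$ into $H^{j-1}$. For $d=2$, the additional $L^4$ and $L^{4/3}$ norms are bounded by H\"older's inequality.

Finally, \eqref{p4} follows from Plancherel's theorem and the Hardy-Littlewood-Sobolev inequality.
\end{proof}

\end{document}
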